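\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}

\def\kk{{\mathbf k}}
\def\ZZ{{\mathbb Z}}
\def\dA{\mathscr A}
\def\dB{\mathscr B}
\def\dC{\mathscr C}
\def\dE{\mathscr E}
\def\dT{\mathscr T}
\def\dW{\mathscr W}
\def\dX{\mathscr X}
\def\dHom{\mathsf{Hom}}
\def\coh{\operatorname{coh}}
\def\db#1{\mathbf{D}^b({#1})}
\newcommand{\prf}{\mathcal{P}\!\mathit{erf}\!\operatorname{--}}

\title[]{Geometric realizations of Fukaya categories of open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Fukaya category of a Weinstein domain stopped at a page of a strongly Weinstein open book. We prove that it acquires a full exceptional collection after gluing finitely many exceptional objects. Consequently, it is the orthogonal to an exceptional collection on a tower of projective bundles. We relate this to the Ising quiver and compute the class of the category in the Grothendieck ring of DG categories.
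\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to realize categories of D-branes of type A on smooth projective varieties, with control over the orthogonal complement. Orlov proved that a DG category with a full exceptional collection is a component of the derived category of a tower of projective bundles, and that a strong collection can be represented there by vector bundles \cite{O_glue, O_quiver}. One of his examples is the Fukaya--Seidel category of a once-punctured elliptic curve, which is described by the Ising quiver. Bondal found in this category an exceptional object whose orthogonal contains no exceptional objects (see \cite{Kuz}).

This suggests looking at a wider class of categories. We call a smooth and proper DG category {\em stably exceptional} if it is the orthogonal to an exceptional collection in a category with a full exceptional collection. The class is not exhausted by small examples, since it contains Krah's phantom \cite{Kr}. To show that a given category belongs to it, an embedding is not enough: the complement must be generated by exceptional objects too.

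A Landau--Ginzburg model induces an open book on the contact boundary of its total space $M.$ The category of branes $\dW(M,F)$ depends only on $M$ and on a page $F$ of this open book. It makes sense for any open book, whether or not it comes from a function on $M.$ When the open book bounds a Lefschetz fibration on $M,$ the thimbles form a full exceptional collection \cite{Se, GPS}. In general there is no such fibration. Already in dimension three there are Stein fillable open books whose monodromy is not a product of positive Dehn twists \cite{BEV, Wa}.

We show that $\dW(M,F)$ is nevertheless stably exceptional for every Weinstein domain $M$ and every strongly Weinstein open book on its boundary (Theorem \ref{main}). In particular, there is a tower of projective bundles $X$ with a semi-orthogonal decomposition
\[
\db{\coh X}=\langle \dW(M,F),\, E_1,\dots, E_m\rangle,
\]
where the objects $E_i$ are exceptional. If $M$ has real dimension four, the theorem applies to all open books supporting the contact structure.

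The deep input is the Giroux correspondence, due to Giroux in dimension three \cite{Gi} and to Breen, Honda, and Huang in general \cite{BHH}, together with the existence of Lefschetz fibrations \cite{GP}. Our contribution is its categorical translation: a positive stabilization of an open book is an ordinary extension in the sense of \cite{O_quiver}. We deduce this from the descent theorem of Ganatra, Pardon, and Shende \cite{GPS}. The use of a disc with three stops to produce a semi-orthogonal gluing comes from \cite{GPS, Sy}. The idea of comparing fibrations after stabilization goes back to Giroux and to Auroux \cite{Au}. The closest earlier results on exceptional collections concern surfaces with marked boundary \cite{HKK, CS, CHS}.

The result concerns the symplectic side only. We do not decide whether the derived category of a variety that is not rationally connected can be stably exceptional, and the related Conjecture 1.10 of \cite{LZZ} is left open. The last section treats the Ising quiver and additive invariants.

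\section{Exceptional collections and Fukaya categories}

\subsection{Exceptional extensions}

We fix a field $\kk.$ All DG categories are $\kk$-linear, pretriangulated, and idempotent complete. Functors are quasi-functors, while tensor products and colimits are derived and are taken up to Morita equivalence. In a semi-orthogonal decomposition $\langle\dA,\dB\rangle$ there are no morphisms from $\dB$ to $\dA.$

A DG category $\dT=\langle\dA,\dB\rangle$ is the gluing of $\dA$ and $\dB$ along the bimodule $T(a,b)=\dHom_{\dT}(a,b)$ (see \cite{O_glue}). It is smooth if and only if $\dA$ and $\dB$ are smooth and $T$ is perfect \cite{LS}. If $\dT$ is smooth and proper, then its components are admissible and their order can be changed by mutations. In this case $T(a,b)\cong\dHom_{\dA}(a,\phi b)$ for a functor $\phi:\dB\to\dA.$

The gluing of $\dA$ and $\prf\kk$ along a perfect left or right $\dA$-module will be called an {\em ordinary extension} of $\dA.$ This is the DG version of the operation on quiver algebras used in \cite{O_quiver}.

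\begin{definition}
A smooth and proper DG category $\dT$ is an {\em exceptional extension} of $\dA$ if $\dT=\langle\dA,E_1,\dots,E_m\rangle$ for some exceptional objects $E_i$ and some $m\ge 0.$ The category $\dA$ is {\em stably exceptional} if it has an exceptional extension with a full exceptional collection.
\end{definition}

By mutations, the position of $\dA$ in this decomposition is irrelevant.

\begin{lemma}\label{updown}
Let $\dT_1$ be an exceptional extension of $\dA.$ Then $\dA$ is stably exceptional if and only if $\dT_1$ is stably exceptional.
\end{lemma}
\begin{proof}
Any exceptional extension of $\dT_1$ is an exceptional extension of $\dA.$ This gives one implication.

For the other one, let $\dT_2$ be an exceptional extension of $\dA$ with a full exceptional collection. After mutations we can write
\[
\dT_1=\langle\dE_1,\dA\rangle,\qquad \dT_2=\langle\dA,\dE_2\rangle,
\]
where $\dE_1$ and $\dE_2$ have full exceptional collections. Let $\phi:\dE_2\to\dA$ be the gluing functor of $\dT_2.$ Glue $\dT_1$ and $\dE_2$ along the composition of $\phi$ with the inclusion $\dA\subset\dT_1.$ The result is a smooth and proper category
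\[
\dT=\langle\dE_1,\dA,\dE_2\rangle,
\]
which is an exceptional extension of $\dT_1.$ Since the inclusion $\dA\subset\dT_1$ is fully faithful, the last two components generate a copy of $\dT_2.$ Hence $\dT=\langle\dE_1,\dT_2\rangle$ has a full exceptional collection.
\end{proof}

Denote by $\prf A_2$ the category of perfect modules over the quiver $\bullet\to\bullet,$ and by $P_1\to P_2$ the nonzero map between its indecomposable projective modules. For a DG category $\dC$ let $j_1,j_2:\dC\to\dC\otimes\prf A_2$ be the functors $c\mapsto c\otimes P_i.$

\begin{lemma}\label{colimit}
For any functors $u:\dC\to\dA$ and $v:\dC\to\dB,$ the colimit of the diagram
\[
\dA\xleftarrow{\ u\ }\dC\xrightarrow{\ j_1\ }\dC\otimes\prf A_2\xleftarrow{\ j_2\ }\dC\xrightarrow{\ v\ }\dB
\]
has a semi-orthogonal decomposition $\langle\dA,\dB\rangle.$
\end{lemma}
\begin{proof}
A functor from the colimit to a DG category $\dX$ consists of functors $f:\dA\to\dX,$ $g:\dB\to\dX$ and a natural transformation $fu\to gv.$ Consider the bimodule
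\[
T(a,b)=\dHom_{\dB}(v(-),b)\otimes^{\mathbf L}_{\dC}\dHom_{\dA}(a,u(-)),
\]
which is induced from the diagonal bimodule of $\dC.$ A functor to $\dX$ from the gluing of $\dA$ and $\dB$ along $T$ consists of $f,$ $g,$ and a morphism of bimodules $T\to\dHom_{\dX}(f(-),g(-)).$ By the adjunction between induction and restriction, the space of such morphisms is equivalent to the space of morphisms of $\dC$-bimodules
\[
\dC\longrightarrow\dHom_{\dX}(fu(-),gv(-)).
\]
These are the natural transformations $fu\to gv.$ Thus the colimit and the gluing have the same universal property.
\end{proof}

\subsection{Partially wrapped Fukaya categories}

Our reference for this material is \cite{GPS}. A {\em Liouville pair} $(M,F)$ consists of a Liouville domain $M$ and a compact hypersurface $F\subset\partial M$ on which a contact form restricts to the Liouville form of a domain. The hypersurface is called the {\em stop} and may be disconnected. The pair is {\em Weinstein} if both $M$ and $F$ are Weinstein up to deformation.

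We assume that $2c_1(M)=0$ and fix grading and orientation data on $M.$ When $M$ is cut into pieces, the pieces carry the restricted data. Denote by $\dW(M,F)$ the DG category of perfect modules over the partially wrapped Fukaya category, and put $\dW(M)=\dW(M,\emptyset).$ Multiplying Lagrangians of $F$ by a small arc around the stop defines a functor $\dW(F)\to\dW(M,F).$

Let $D$ be the unit disc. Up to deformation, a neighborhood of the stop is the product of $F$ and a half-disc. Given two pairs $(M_1,F\sqcup G_1)$ and $(M_2,F\sqcup G_2),$ one removes these neighborhoods of $F$ and glues what remains. This gives a pair $(M_1\#_F M_2,\, G_1\sqcup G_2).$ Gluing with $(F\times D,\,F\times\{\pm1\})$ does not change a pair, while gluing with $(F\times D,\,F\times\{1\})$ erases the stop $F.$

We will use the following results.

\begin{theorem}[\cite{GPS}]\label{gps}
The category $\dW(M,F)$ is invariant under deformations of Liouville pairs. For Weinstein pairs the following statements hold.
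\begin{enumerate}
\item[1)] {\rm (Smoothness)} The category $\dW(M,F)$ is smooth.
\item[2)] {\rm (Descent)} The category $\dW(M_1\#_F M_2,\, G_1\sqcup G_2)$ is the colimit of the diagram
\[
\dW(M_1,F\sqcup G_1)\longleftarrow\dW(F)\longrightarrow\dW(M_2,F\sqcup G_2).
\]
\item[3)] {\rm (K\"unneth formula)} For three points $p_1,p_2,p_3\in\partial D$ there is an equivalence
\[
\dW(F\times D,\,F\times\{p_1,p_2,p_3\})\cong\dW(F)\otimes\prf A_2.
\]
It identifies the functors associated with $p_1$ and $p_2,$ up to order and shifts, with $j_1$ and $j_2.$
\item[4)] {\rm (Viterbo sector)} If $F$ is a Weinstein subdomain of a Weinstein domain $F',$ then the functor
\[
\dW(F)\longrightarrow\dW(F'\times D,\;F\times\{-1\}\sqcup F'\times\{1\})
\]
is an equivalence.
\item[5)] {\rm (Thimbles)} If $M$ is the total space of a Lefschetz fibration over $D$ with Weinstein fiber $F,$ then a distinguished basis of thimbles is a full exceptional collection in $\dW(M,F).$
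\end{enumerate}
\end{theorem}

\section{Geometric realizations}

\subsection{Open books}

Throughout this section $M$ is a connected Weinstein domain of dimension $2n\ge 4.$

An {\em open book} on $\partial M$ consists of a submanifold $B$ of codimension two with trivial normal bundle, called the binding, and a fibration $\partial M\setminus B\to S^1$ that is the angular coordinate near $B.$ The closures of the fibers are the pages. We only consider open books that {\em support} the contact structure. This means that some contact form $\alpha$ restricts to a contact form on $B$ and that $d\alpha$ is symplectic on the interiors of the pages, with compatible orientations. A page with a small collar removed is a Liouville hypersurface $F\subset\partial M.$ The pair $(M,F)$ is well defined up to deformation.

Following \cite{BHH}, an open book is called {\em strongly Weinstein} if $\alpha$ can be chosen so that the circle of Liouville structures on the pages is a Weinstein homotopy. This condition is automatic when $n=2.$

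\begin{construction}\label{stab}
{\rm
We recall positive stabilization in terms of handles (see \cite{Gi, vK, GP, BHH}). Let $F$ be a Weinstein page with monodromy $\varphi,$ and let $L\subset F$ be a regular Lagrangian disc with Legendrian boundary in $\partial F.$ Attach to $F$ a Weinstein handle $h$ of index $n-1$ along $\partial L,$ and put $F'=F\cup h.$ The disc $L$ and the core of $h$ form a Lagrangian sphere $S\subset F'.$

First, attach to $M$ the subcritical handle $h\times D$ along the sphere $\partial L$ in the binding. The boundary of the resulting domain $M_1$ has an open book with page $F'$ and monodromy $\varphi,$ extended by the identity.

Second, attach to $M_1$ a handle of index $n$ along the Legendrian lift of $S$ in a page. The boundary of the resulting domain $M_2$ has an open book with page $F'.$ Its monodromy is the composition of $\varphi$ and the positive Dehn twist along $S.$

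The two handles cancel over a Darboux ball containing $L.$ Therefore $(M_2,F')$ is deformation equivalent to a pair $(M,F^+).$ The open book on $\partial M$ with page $F^+$ is the {\em positive stabilization} along $L.$
}
\end{construction}

\begin{remark}
{\rm
Changing the identification $\partial M_2\cong\partial M$ by a contactomorphism $\psi$ supported in a Darboux ball does not change the isotopy class of $F^+.$ Indeed, conjugation by contact dilations isotopes $\psi$ to a contactomorphism with arbitrarily small support. A further conjugation by an ambient contact isotopy moves the support off $F^+.$
}
\end{remark}

The geometric input of our proof is the following theorem. The existence of a Lefschetz fibration in its first part was originally proved in \cite{GP}.

\begin{theorem}[\cite{BHH}]\label{giroux}
Let $M$ be a Weinstein domain as above.
\begin{enumerate}
\item[1)] After a Weinstein homotopy, $M$ is the total space of a Weinstein Lefschetz fibration over $D$ whose boundary open book is strongly Weinstein.
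\item[2)] Any two strongly Weinstein open books supporting the contact structure of $\partial M$ are connected, through strongly Weinstein open books, by a finite sequence of isotopies, positive stabilizations, and inverses of positive stabilizations.
\end{enumerate}
\end{theorem}

\subsection{Stabilizations and ordinary extensions}

A stabilization of a Lefschetz fibration adds one thimble. We show that the corresponding categorical statement does not require a fibration.

\begin{proposition}\label{step}
Let $F^+$ be obtained from a Weinstein page $F\subset\partial M$ by a positive stabilization. Then $\dW(M,F^+)$ is an ordinary extension of $\dW(M,F).$ In particular, if one of these categories is proper, then both are smooth and proper, and the first is an exceptional extension of the second.
\end{proposition}
\begin{proof}
We keep the notation of Construction \ref{stab}. The grading and orientation data of $M$ determine those of $M_2.$ By deformation invariance, $\dW(M,F^+)\cong\dW(M_2,F').$ We express each of the two handle attachments as a gluing of pairs.

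Consider the Weinstein pair
\[
V=(F'\times D,\;F\times\{-1\}\sqcup F'\times\{1\}).
\]
It is obtained from $(F\times D,\,F\times\{\pm1\})$ by attaching the handle $h\times D$ and extending the stop $F\times\{1\}$ over this handle. Shrinking the factor $D$ of the handle towards the point $1,$ we can assume that the attachment takes place away from a neighborhood of $F\times\{-1\}.$ Gluing with $(F\times D,\,F\times\{\pm1\})$ is the identity operation. Hence gluing $(M,F)$ and $V$ along $F$ gives the pair $(M_1,F').$

By Theorem \ref{gps}(2), the category $\dW(M_1,F')$ is the colimit of the diagram
\[
\dW(M,F)\longleftarrow\dW(F)\longrightarrow\dW(V).
\]
The right arrow is an equivalence by Theorem \ref{gps}(4). Therefore
\begin{equation}\label{first}
\dW(M_1,F')\cong\dW(M,F).
\end{equation}

Now let $N$ be obtained from $F'\times D$ by attaching a handle of index $n$ along the Legendrian lift of $S\times\{-1\},$ and take $F'\times\{1\}$ as the stop. The domain $N$ is the total space of a Lefschetz fibration with fiber $F'$ and one critical point. By Theorem \ref{gps}(5),
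\begin{equation}\label{second}
\dW(N,F')\cong\prf\kk.
\end{equation}

Take the pair $(F'\times D,\,F'\times\{p_1,p_2,p_3\}).$ Glue $(M_1,F')$ to it along the first stop and $(N,F')$ along the second one. If the critical handle of $N$ were absent, the second gluing would erase the stop over $p_2,$ and the result would be $(M_1,F').$ So the actual result is $M_1$ with a critical handle attached along the Legendrian lift of $S$ in a page parallel to the remaining stop. This is the pair $(M_2,F').$

We apply Theorem \ref{gps}(2) twice and then Theorem \ref{gps}(3). It follows that $\dW(M_2,F')$ is the colimit of the diagram
\[
\dW(M_1,F')\leftarrow\dW(F')\rightarrow\dW(F')\otimes\prf A_2\leftarrow\dW(F')\rightarrow\dW(N,F'),
\]
where the inner arrows are $j_1$ and $j_2$ in some order. Possible shifts can be absorbed into the outer arrows. By Lemma \ref{colimit} and the equivalences (\ref{first}) and (\ref{second}), the category $\dW(M,F^+)$ is a gluing of $\dW(M,F)$ and $\prf\kk.$

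This gluing is smooth by Theorem \ref{gps}(1). Hence the gluing module is perfect, and we have an ordinary extension. A perfect module over a proper category takes finite-dimensional values, so the extension is proper whenever $\dW(M,F)$ is. Conversely, a full subcategory of a proper category is proper.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $M$ be a connected Weinstein domain of dimension $2n\ge 4$ with grading and orientation data, and let $F$ be a page of a strongly Weinstein open book supporting the contact structure of $\partial M.$ Then the following statements hold.
\begin{enumerate}
\item[1)] The category $\dW(M,F)$ is smooth, proper, and stably exceptional.
\item[2)] There are a smooth projective variety $X$ over $\kk,$ which is a tower of projective bundles, and an exceptional collection $(E_1,\dots,E_m)$ on $X$ such that
\[
\dW(M,F)\cong\langle E_1,\dots,E_m\rangle^{\perp}\subset\db{\coh X}.
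\]
\item[3)] The group $K_0(\dW(M,F))$ is free of rank $r=(-1)^n(\chi(M)-\chi(F)).$
\end{enumerate}
\end{theorem}
\begin{proof}
A Weinstein homotopy of $M$ carries the open book along by Gray's theorem and does not change the category. Thus, by Theorem \ref{giroux}(1), we can assume that $M$ has a Lefschetz fibration whose boundary open book is strongly Weinstein. Denote its page by $F_0.$ By Theorem \ref{giroux}(2) there is a sequence of Weinstein pages
\[
F_0,\;F_1,\;\dots,\;F_s=F,
\]
in which any two neighbors differ by an isotopy or by a positive stabilization, in one direction or the other.

We prove (1) for $\dW(M,F_i)$ by induction on $i.$ The category $\dW(M,F_0)$ has a full exceptional collection by Theorem \ref{gps}(5). It is smooth, so the complexes of morphisms between the members of this collection are perfect. Hence it is also proper.

An isotopy does not change the category. In the remaining cases, Proposition \ref{step} shows that $\dW(M,F_{i+1})$ is smooth and proper and that one of the categories $\dW(M,F_i),$ $\dW(M,F_{i+1})$ is an exceptional extension of the other. By Lemma \ref{updown}, the category $\dW(M,F_{i+1})$ is stably exceptional. This proves (1).

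Choose an exceptional extension $\dT$ of $\dW(M,F)$ with a full exceptional collection. By \cite[Th.5.8]{O_glue}, there is a tower of projective bundles $X$ with an exceptional collection $\sigma$ generating a subcategory equivalent to $\dT.$ Moreover, $\sigma$ is a part of a full exceptional collection on $X$ (see \cite[\S1.2]{O_quiver}). Mutating the other members of this collection to the right of $\sigma,$ we see that $\db{\coh X}$ is an exceptional extension of $\dT.$ Therefore it is an exceptional extension of $\dW(M,F).$ This proves (2).

The group $K_0(\dW(M,F_i))$ is a direct summand of a free abelian group of finite rank, so it is free. For $i=0$ its rank is the number of critical points. This number equals $(-1)^n(\chi(M)-\chi(F_0)),$ because $M$ is obtained from $F_0\times D$ by attaching one handle of index $n$ for each critical point. A stabilization increases the rank by one and adds $(-1)^{n-1}$ to the Euler characteristic of the page. Thus the formula holds for all $i.$ This proves (3).
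\end{proof}

\begin{corollary}\label{surface}
Let $M$ be a Stein domain of complex dimension two with $2c_1(M)=0,$ and let $F$ be a page of any open book supporting the contact structure of $\partial M.$ Then $\dW(M,F)$ is the orthogonal to an exceptional collection on a tower of projective bundles.
\end{corollary}

This is the case $n=2$ of the theorem. No factorization of the monodromy into positive Dehn twists is assumed.

\section{Examples and applications}

\subsection{The Ising quiver}

The mechanism of the proof is already visible for $n=1,$ where the categories are described by gentle algebras \cite{HKK}. In this case a page is a finite set meeting every boundary circle, and a stabilization adds a point to it.

Let $\Sigma$ be a torus with one hole. The Weierstrass function presents $\Sigma$ as a double cover of the disc with three branch points. The page $F^+$ consists of two points. For a suitable grading, the three thimbles give the Ising quiver
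\[
\Bigl(\;\bullet\ \overset{a_1}{\underset{b_1}{\rightrightarrows}}\ \bullet\ \overset{a_2}{\underset{b_2}{\rightrightarrows}}\ \bullet\quad\Big|\quad a_2b_1=0,\ \ b_2a_1=0\;\Bigr)
\]
of \cite[\S3.1]{O_quiver}.

This open book is a stabilization of the open book whose page $F$ is one point. The latter does not bound a Lefschetz fibration on $\Sigma,$ since a branched cover of degree one is an isomorphism.

The category $\dW(\Sigma,F)$ is generated by two arcs $U$ and $V$ whose ends alternate along the boundary, and their classes form a basis of $K_0.$ The total dimensions of the spaces of morphisms between them are given by the matrix
\[
\begin{pmatrix}2&3\\1&2\end{pmatrix}.
\]
Hence the Euler characteristics $\chi(U,U),$ $\chi(V,V),$ and $\chi(U,V)+\chi(V,U)$ are even for any grading. It follows that $\chi(E,E)$ is even for every object $E,$ so there are no exceptional objects. This recovers the phenomenon found by Bondal (see \cite{Kuz} and, for general marked surfaces, \cite{CS}).

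\subsection{Additive invariants}

Consider the Grothendieck ring of smooth and proper DG categories, in the sense of Bondal, Larsen, and Lunts \cite{BLL}. It is generated by the classes $[\dA]$ with the relations $[\langle\dA,\dB\rangle]=[\dA]+[\dB],$ and its unit is $[\prf\kk].$

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the class of $\dW(M,F)$ in this ring is the integer $r=(-1)^n(\chi(M)-\chi(F)).$
\end{corollary}
\begin{proof}
Suppose that $\langle\dW(M,F),E_1,\dots,E_m\rangle$ has a full exceptional collection of length $l.$ Then $[\dW(M,F)]=l-m.$ Comparing the ranks of the Grothendieck groups, we get $l-m=r.$
\end{proof}

Thus, every invariant with values in an abelian group that is additive under semi-orthogonal decompositions takes the same value on $\dW(M,F)$ as on a set of $r$ points. The invariant need not be functorial. For example, the Euler form on $K_0(\dW(M,F))$ has determinant $+1.$

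\begin{remark}
{\rm
The theorem also restricts homological mirror symmetry. If $Y$ is a smooth projective variety with $\db{\coh Y}\cong\dW(M,F)$ for a pair as in Theorem \ref{main}, then $\db{\coh Y}$ is stably exceptional. This holds even when $M$ carries no superpotential with Morse critical points inducing the given open book.
}
\end{remark}

\end{document}
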